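\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Rough periodic solutions of BO]{A short construction of rough periodic and
quasiperiodic solutions of the Benjamin--Ono equation on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard, Kappeler and Topalov showed that the Benjamin--Ono equation on the torus has
nonsmooth solutions which are periodic or quasiperiodic in time. We prove their theorems,
in a stronger form, by taking a convex minorant in the first case and by rounding the
frequencies in the second. An appendix gives a short proof of the theorem on the nonlinear
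Fourier transform which underlies both constructions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_t u=H\partial_x^2u-\partial_x(u^2),\qquad x\in\T:=\R/2\pi\Z,\quad t\in\R,
\end{equation}
for a real function $u$, with $H$ the Hilbert transform. Smooth data give rise to global
smooth solutions \cite{Sa,ABFS}. We work in the Sobolev spaces $H^s_{r,0}$, $s>-1/2$, of real
distributions with mean zero, and write $L^2_{r,0}$ when $s=0$. Solutions in these spaces are
the trajectories of the continuous extension of the smooth flow. Our purpose is to simplify
the proofs of the two theorems on periodic and quasiperiodic solutions established by
G\'erard, Kappeler and Topalov in \cite{GKT}.

\medskip\noindent
{\bf Nonlinear Fourier transform.}
Both theorems are formulated in the following coordinates. Let $h^\theta$ be the space of
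complex sequences with $\sum(1+n)^{2\theta}|z_n|^2<\infty$. For a summable sequence
$\gamma=(\gamma_n)_{n\ge1}$ of nonnegative numbers, called actions, define the frequencies
\begin{equation}\label{freq}
\omega_n(\gamma):=n^2-2\sum_{k\ge1}\min(n,k)\,\gamma_k,\qquad n\ge1 .
\end{equation}

\begin{theorem}[\cite{GK,GKT1}]\label{NFT}
There is a map $\Phi:u\mapsto(\zeta_n(u))_{n\ge1}$ on $\bigcup_{s>-1/2}H^s_{r,0}$ with the
following properties, where $\gamma_n(u):=|\zeta_n(u)|^2$ and $s>-1/2$ is arbitrary.\\
(NF1) $\Phi:H^s_{r,0}\to h^{s+1/2}$ is a homeomorphism, and $\Phi$, $\Phi^{-1}$ preserve
boundedness.\\
(NF2) The flow of \eqref{BO} extends continuously to $\R\times H^s_{r,0}$, and
$$\zeta_n(u(t))=e^{it\omega_n(\gamma)}\zeta_n(u(0)),\qquad\gamma=\gamma(u(0)).$$
(NF3) $\Phi$ has no continuous extension $H^{-1/2}_{r,0}\to h^0$.
\end{theorem}

A solution is called {\em finite gap} if only finitely many of its actions are nonzero. We
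set $\mathrm{Iso}_\gamma:=\{u\,|\,\gamma(u)=\gamma\}$. By (NF1), this torus is a nonempty
subset of $H^s_{r,0}$ if $\sum n^{1+2s}\gamma_n<\infty$, and is disjoint from $H^s_{r,0}$
otherwise.

\medskip\noindent
{\bf Periodic solutions.} The main result is the following dichotomy.

\begin{theorem}\label{periodic}
Let $b>0$ and $T:=2\pi/b$.\\
(i) If $b\in\Q$, then every $T$-periodic solution of \eqref{BO} in $L^2_{r,0}$ is finite gap.\\
(ii) If $b\notin\Q$, then for every $c>0$ there are actions $\gamma$, whose support
$J:=\{n\,|\,\gamma_n>0\}$ is infinite, such that $2\sum n\gamma_n=c$ and
$$
\omega_n(\gamma)\in b\Z\quad\forall\,n\in J,\qquad
\sum_{n\in J}n^{1+2s}\gamma_n=\infty\quad\forall\,s>0 .
$$
Every solution on the torus $\mathrm{Iso}_\gamma\subset L^2_{r,0}$ is $T$-periodic, and this
torus meets no $H^s_{r,0}$ with $s>0$.
\end{theorem}

\begin{remark}
Theorem \ref{periodic} contains \cite[Theorem 5]{GKT}, where the series is shown to diverge
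for $s=1$. A remark there indicates that some $s<1$ can be reached as well. For smooth
periodic solutions, see Ambrose $\&$ Wilkening \cite{AW}.
\end{remark}

\noindent
{\bf Quasiperiodic solutions.}
Let $\alpha\in\R^d$, $d\ge2$, have rationally independent components. A solution is
{\em $\alpha$-quasiperiodic} in $H^s_{r,0}$ if $u(t)=U(t\alpha)$ for some
$U\in C(\T^d,H^s_{r,0})$.

\begin{theorem}\label{quasi}
For every such $\alpha$ and every $s>-1/2$ there are actions $\gamma$, all positive, such that
$\mathrm{Iso}_\gamma\subset H^s_{r,0}\setminus\bigcup_{\sigma>s}H^\sigma_{r,0}$ and every
solution on $\mathrm{Iso}_\gamma$ is $\alpha$-quasiperiodic in $H^s_{r,0}$.
\end{theorem}

\begin{remark}
The case $\alpha=(1,b)$, $b\notin\Q$, is \cite[Theorem 6]{GKT}. Formula \eqref{freq} has also
been used by Baroni \cite{Ba} to find orbit closures which are not tori.
\end{remark}

\noindent
{\bf Method of proof.}
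As observed in \cite{GKT}, the actions are half the second differences of $\omega_n-n^2$. From
that paper we also keep the use of Weyl's theorem and the argument for
Theorem \ref{periodic}(i). The two constructions are different. In \cite{GKT}, the periodic
solutions come from an inductively chosen lacunary set $J$, and positivity and size of the
actions are verified by estimates. Here we take the greatest convex minorant, or Newton
polygon, of one explicit sequence, and $J$ is its set of corners. Positivity is then automatic,
and roughness holds because the minorant lies above a slowly decaying convex sequence. For
quasiperiodic solutions, \cite{GKT} chooses the actions first and then corrects their sum by an
infinite iteration. We choose the frequencies first, so that no correction is needed.

Sections \ref{action} and \ref{applications} contain the complete deduction of
Theorems \ref{periodic} and \ref{quasi} from Theorem \ref{NFT}, which is also the starting
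point of \cite{GKT}. To make the whole argument independent of the long proofs in
\cite{GK,GKT1}, we prove Theorem \ref{NFT} in Appendix \ref{appendix}. There the only facts
about \eqref{BO} taken for granted are the existence of smooth solutions and the Lax pair.

\section{Actions as second differences}\label{action}

For a real sequence $(\rho_n)_{n\ge0}$ put $\Delta\rho_n:=\rho_{n+1}-2\rho_n+\rho_{n-1}$,
$n\ge1$. The sequence is {\em convex} if $\Delta\rho\ge0$.

\begin{lemma}\label{second}
(i) For summable actions $\gamma$, the sequence $\rho_0:=0$, $\rho_n:=\omega_n(\gamma)-n^2$
is $o(n)$ and satisfies $\Delta\rho=2\gamma$.\\
(ii) If $\rho$ is convex and $\rho_n=o(n)$, then $\gamma:=\frac12\Delta\rho$ is summable and
$\omega_n(\gamma)=n^2+\rho_n-\rho_0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
(i) Use dominated convergence and the fact that $n\mapsto\min(n,k)$ has second difference
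$-\delta_{nk}$.

(ii) The increments $\rho_j-\rho_{j-1}$ are nondecreasing and their averages tend to $0$, so
they tend to $0$. Hence $\rho_j-\rho_{j-1}=-2\sum_{k\ge j}\gamma_k$. Sum over $1\le j\le n$.
\end{proof}

If $c:=2\sum k\gamma_k$ is finite, then \eqref{freq} can be written as
\begin{equation}\label{tail}
\omega_n(\gamma)=n^2-c+R_n,\qquad R_n:=2\sum_{k>n}(k-n)\gamma_k\longrightarrow0 .
\end{equation}

\section{Applications}\label{applications}

\noindent
{\bf Periodic solutions.}
By Theorem \ref{NFT}, a solution with actions $\gamma$ has period $2\pi/b$ if and only if
\begin{equation}\label{criterion}
\omega_n(\gamma)\in b\Z\qquad\text{whenever }\gamma_n>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{periodic}]
(i) Let $b\in q^{-1}\Z$ with $q\ge1$ an integer. By \eqref{tail} and \eqref{criterion}, $R_n$
lies in $c+q^{-1}\Z$ whenever $\gamma_n>0$. If there were infinitely many such $n$, all $R_n$
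would be positive, and this discrete set would accumulate at $0$.

(ii) The sequence $g_n:=c/\log(n+e)$, $n\ge0$, is convex and tends to $0$. Define
$$
r_n:=\text{the smallest element of $c-n^2+b\Z$ which is $\ge g_n$}.
$$
Then $r$ is bounded and $r_0=g_0=c$. By Weyl's theorem \cite{W}, $(n^2/b)_{n\ge0}$ is
equidistributed modulo $1$. So for each $\e>0$ the set $c-n^2+b\Z$ meets $(\e,2\e)$ for
arbitrarily large $n$, and therefore $\inf r_n=0$.

Let $\rho$ be the pointwise supremum of all convex sequences lying below $r$. It is convex and
$$
g\le\rho\le r .
$$
A bounded convex sequence is nonincreasing, so $\rho$ decreases from $c$ to $0$. Set
$\gamma:=\frac12\Delta\rho$. Lemma \ref{second}(ii) gives
$$
\omega_n(\gamma)=n^2-c+\rho_n .
$$
If $\gamma_n>0$, then $\rho_n=r_n$, since otherwise the single term $\rho_n$ could be raised
slightly without destroying convexity or the bound $\rho\le r$. This proves \eqref{criterion}.

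By \eqref{freq}, $2\sum_k\min(n,k)\gamma_k=c-\rho_n$. Letting $n\to\infty$, we get
$2\sum k\gamma_k=c$, and hence $R_n=\rho_n$. For $s>0$ it follows that
$$
2\sum_{k\ge1}k^{1+2s}\gamma_k\ \ge\ n^{2s}R_n\ \ge\ n^{2s}g_n\longrightarrow\infty .
$$
So the series diverges, and in particular $J$ is infinite.
\end{proof}

\noindent
{\bf Quasiperiodic solutions.}
Since the group $\alpha\cdot\Z^d$ is dense in $\R$, all the frequencies can be moved into it at
once, each by as little as we wish.

\begin{proof}[Proof of Theorem \ref{quasi}]
The sequence $\eta_n:=n^{-2-2s}\log^{-2}(n+1)$ is decreasing and summable, and
$\sum n^{1+2\sigma}\eta_n$ converges exactly when $\sigma\le s$. For $n\ge1$ choose
$k^{(n)}\in\Z^d$ such that
$$
\e_n:=k^{(n)}\cdot\alpha-\omega_n(\eta)\qquad\text{satisfies}\qquad|\e_n|\le\eta_{n+1}/4 .
$$
With $\e_0:=0$ we have $|\Delta\e_n|\le\eta_n$. Put $\rho_0:=0$ and
$\rho_n:=k^{(n)}\cdot\alpha-n^2$. By Lemma \ref{second}(i), applied to $\eta$, the sequence
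$\rho$ is $o(n)$ and
$$
\gamma_n:=\tfrac12\Delta\rho_n=\eta_n+\tfrac12\Delta\e_n\in
\big[\tfrac12\eta_n,\tfrac32\eta_n\big].
$$
Thus $\mathrm{Iso}_\gamma$ has the required regularity, and
$\omega_n(\gamma)=k^{(n)}\cdot\alpha$ by Lemma \ref{second}(ii). For
$u_0\in\mathrm{Iso}_\gamma$, the map
$$
U(\varphi):=\Phi^{-1}\big((e^{ik^{(n)}\cdot\varphi}\zeta_n(u_0))_{n\ge1}\big)
$$
is continuous from $\T^d$ to $H^s_{r,0}$ by dominated convergence and (NF1). By (NF2),
$U(t\alpha)$ is the solution with initial value $u_0$.
\end{proof}

\appendix
\section{The nonlinear Fourier transform}\label{appendix}

This appendix proves Theorem \ref{NFT}. The map $\Phi$ is that of G\'erard $\&$ Kappeler
\cite{GK}. Lemmas \ref{basis} and \ref{product} and the proof of injectivity follow \cite{GK}
and the appendix of \cite{GKT}, and Lemma \ref{scale} is a version of the norm equivalences in
\cite{GKT1,GT}.

The main change concerns surjectivity. In \cite{GK} it is derived from the Poisson brackets of
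the $\zeta_n$ and the symplectic geometry of the finite gap manifolds. We replace this by the
linear algebra of Lemma \ref{onto}. The idea of building a model of the shift from spectral data
comes from the theory of Hankel operators \cite{MPT,LT,GPT}. For the a priori bound we use
Hilbert--Schmidt estimates and norms with a large parameter, in the manner of
\cite{KVZ,Tal,KLV}. The frequencies are read off from a commutator with the shift, as in
G\'erard's proof of his explicit formula \cite{G}.

\medskip\noindent
{\bf The Lax operator.}
Write $\ip fg=\frac1{2\pi}\int f\bar g\,dx$ and $D=-i\partial_x$. Let $\Pi$ be the projector
onto the Fourier modes $n\ge0$, $H^\theta_+:=\Pi H^\theta(\T,\C)$, $T_uf:=\Pi(uf)$ and
$Sf:=e^{ix}f$. The Lax operator is $L\equiv L_u:=D-T_u$.

Let $-1/2<\sigma<0$, $u\in H^\sigma_{r,0}$, $\kappa\ge1$, and put
$N_\kappa(u):=\|(D+\kappa)^\sigma\Pi u\|$. The squared Hilbert--Schmidt norm of
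$(D+\kappa)^{-1/2}T_u(D+\kappa)^{-1/2}$ is
$$
2\sum_{m\ge1}\sum_{j\ge0}\frac{|\widehat u(m)|^2}{(j+\kappa)(j+m+\kappa)}
\le2N_\kappa(u)^2\sum_{j\ge0}(j+1)^{-2-2\sigma}.
$$
Hence there is $\delta=\delta(\sigma)>0$ such that, as forms on $H^{1/2}_+$,
\begin{equation}\label{form}
\tfrac12(D+\kappa)\le L+\kappa\le2(D+\kappa)\qquad\text{if }N_\kappa(u)\le\delta .
\end{equation}
The quantity $N_\kappa(u)$ is continuous in $\kappa$ and tends to $0$ as $\kappa\to\infty$,
uniformly on bounded subsets of $H^\tau_{r,0}$ if $\tau>\sigma$. So $L$ is self-adjoint on
$H^0_+$ with form domain $H^{1/2}_+$. Its resolvent is compact and, by a Neumann series, norm
continuous in $u\in H^\sigma_{r,0}$. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues,
$(f_n)_{n\ge0}$ an orthonormal basis of eigenfunctions, and $a_n:=\ip1{f_n}$.

The isometry $S$ has range $1^\perp$, and
\begin{equation}\label{shift}
S^*LS=L+1,\qquad L1=-\Pi u .
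\end{equation}
Thus the compression of $L$ to $1^\perp$ has the eigenvalues $\nu_n:=\lambda_{n-1}+1$, $n\ge1$.
By min--max, $\gamma_n:=\lambda_n-\nu_n\ge0$. In particular the $\lambda_n$ are simple.

\begin{lemma}\label{basis}
One has $a_n=0$ if and only if $n\ge1$ and $\gamma_n=0$. There is a unique choice of the $f_n$
with $a_0>0$ and $\ip{Sf_{n-1}}{f_n}>0$ for $n\ge1$. With this choice, $Sf_{n-1}=f_n$ if
$\gamma_n=0$, and $Sf_{n-1}\in\C\,(L-\nu_n)^{-1}1$ if $\gamma_n>0$.
\end{lemma}

\begin{proof}
If $a_n=0$, then $f_n=Sg$, and $Lg=(\lambda_n-1)g$ by \eqref{shift}. This forces $n\ge1$,
$\gamma_n=0$ and $f_n\in\C Sf_{n-1}$. Next, by \eqref{shift}, $(L-\nu_n)Sf_{n-1}$ is a constant
function $c_n$. Pairing with $f_n$ gives
$$\gamma_n\ip{Sf_{n-1}}{f_n}=c_na_n .$$
If $\gamma_n=0$, then $a_n=0$ or $c_n=0$. In the latter case $f_n\in\C Sf_{n-1}$, so again
$a_n=0$. If $\gamma_n>0$, then $\nu_n$ is not an eigenvalue, so $c_n\ne0$ and
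$\ip{Sf_{n-1}}{f_n}\ne0$. The phases can now be fixed one after the other.
\end{proof}

We use this normalization from now on. Each $\lambda_n$ and each $a_n$ is then a continuous
function of $u\in H^\sigma_{r,0}$.

\begin{lemma}\label{product}
The $\gamma_n$ are summable, and $G(z):=\ip{(L-z)^{-1}1}{1}$ satisfies
\begin{equation}\label{G}
G(z)=\sum_{n\ge0}\frac{|a_n|^2}{\lambda_n-z}
=\frac1{\lambda_0-z}\prod_{n\ge1}\frac{\nu_n-z}{\lambda_n-z},
\qquad\lambda_n=n-\sum_{k>n}\gamma_k .
\end{equation}
\end{lemma}

\begin{proof}
For $z<\lambda_0$ let $A:=(L-z)^{-1}$, $A':=(L+1-z)^{-1}$ and $w:=A1$. For any $f\in H^0_+$, the
function $Af-\ip fw\,w/G(z)$ is orthogonal to $1$. It therefore equals some $Sg$, and
\eqref{shift} gives $g=A'S^*f$. Hence
$$A-SA'S^*=\ip{\cdot}{w}\,w/G(z).$$
Sum the diagonal entries in the basis $(e^{ikx})_{k\ge0}$. Those of $A'-SA'S^*$ telescope to
$0$, since $A'$ is compact. So $\operatorname{tr}(A-A')=\|w\|^2/G(z)=G'(z)/G(z)$, that is,
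$$
\frac d{dz}\log\big((\lambda_0-z)G(z)\big)
=\sum_{n\ge1}\Big(\frac1{\lambda_n-z}-\frac1{\nu_n-z}\Big).
$$
All terms have the same sign, and $(\lambda_0-z)G(z)\to1$ as $z\to-\infty$. Integration yields
the product formula for $z<\lambda_0$.

Since $\sum|a_n|^2=1$ and $\sum\lambda_n|a_n|^2=\ip{L1}1=0$, we have
$(\lambda_0+y)G(-y)=1+\lambda_0/y+o(1/y)$ as $y\to+\infty$. Taking logarithms and using
monotone convergence (only finitely many $\nu_n$ are negative), we find
$$
-\lambda_0=\lim_{y\to\infty}\sum_{n\ge1}\int_{\nu_n}^{\lambda_n}\frac{y\,d\xi}{\xi+y}
=\sum_{n\ge1}\gamma_n .
$$
This gives the formula for $\lambda_n$. The product formula extends to all $z$ off the spectrum
by analyticity.
\end{proof}

Taking residues in \eqref{G}, we see that $\gamma$ determines $a_0$ and that, for $n\ge1$,
\begin{equation}\label{mu}
|a_n|^2=\mu_n\gamma_n,\qquad
\mu_n:=\frac1{\lambda_n-\lambda_0}\prod_{p\ge1,\,p\ne n}\frac{\nu_p-\lambda_n}{\lambda_p-\lambda_n}.
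\end{equation}
The $p$th factor lies between $(1+\gamma_p)^{-1}$ and $1+\gamma_p$. Therefore
\begin{equation}\label{size}
|\lambda_n-n|\le M,\quad C_M^{-1}\le n\mu_n\le C_M\qquad\text{if }\textstyle\sum\gamma_k\le M .
\end{equation}
We define
$$\zeta_n(u):=a_n/\sqrt{\mu_n},\qquad n\ge1 .$$
This function is continuous on $H^\sigma_{r,0}$, because it has modulus $\sqrt{\gamma_n}$ and
the phase of $a_n$. Moreover $\Phi$ is injective. Indeed, $\Phi(u)$ determines all $\lambda_n$
and $a_n$. By Lemma \ref{basis} it determines the matrix of $S$ in the basis $(f_n)$, and hence
the coefficients $\widehat u(k)=-\ip{L1}{S^k1}$, $k\ge0$.

\medskip\noindent
{\bf The inverse problem.} We reverse the construction just described.

\begin{lemma}\label{onto}
Every finitely supported sequence $\zeta$ equals $\Phi(u)$ for some smooth $u$.
\end{lemma}

\begin{proof}
Let $\zeta_n=0$ for $n>N$, and put $\gamma_n:=|\zeta_n|^2$. Define $\lambda_n$,
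$\nu_n=\lambda_{n-1}+1$ and $\mu_n$ by \eqref{G} and \eqref{mu}, and let $G$ be the finite product
in \eqref{G}. With $a_n:=\sqrt{\mu_n}\,\zeta_n$ for $n\ge1$ and a suitable $a_0>0$, the sum in
\eqref{G} is the partial fraction expansion of $G$. Expanding at infinity gives
$\sum|a_n|^2=1$ and $\sum\lambda_n|a_n|^2=0$.

On $\ell^2$, with standard basis $(e_n)_{n\ge0}$, let $\Lambda e_n:=\lambda_ne_n$ and
$a:=\sum a_ne_n$. For $n\ge1$, set $g_n:=e_n$ if $\gamma_n=0$. Otherwise let $g_n$ be the
multiple of $(\Lambda-\nu_n)^{-1}a$ with norm one and positive $n$th coordinate, and note that
$G(\nu_n)=0$. In both cases $g_n\perp a$ and $(\Lambda-\nu_n)g_n\in\C a$. As the $\nu_n$ are
distinct, the $g_n$ are orthonormal. So $a,g_1,\dots,g_N$ is a basis of
$E:=\operatorname{span}(e_0,\dots,e_N)$, while $g_n=e_n$ for $n>N$. Consequently
$Ve_{n-1}:=g_n$ defines an isometry of $\ell^2$ onto $a^\perp$, and
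\begin{equation}\label{model}
\ip{\Lambda Vf}{Vg}=\ip{(\Lambda+1)f}{g}\qquad\text{for finitely supported }f,g .
\end{equation}

The contraction $V^*$ maps $E$ into itself. Suppose $V^*f=\beta f$ with $f\in E$ and
$|\beta|=1$. Then the projector $VV^*$ preserves the norm of $f$, so $f=\beta Vf$, and
\eqref{model} with $g=f$ gives $f=0$. Hence $V^*|_E$ has spectral radius less than $1$. Since
$V^*e_n=e_{n-1}$ for $n>N$, it follows that $V^{*k}f\to0$ exponentially for every finitely
supported $f$. The vectors $v_k:=V^ka$ are orthonormal, and $1-V^kV^{*k}$ is the projector onto
$\operatorname{span}(v_0,\dots,v_{k-1})$. They therefore form a basis of $\ell^2$.

Identify $v_k$ with $e^{ikx}$, so that $V=S$ and $a=1$. The numbers
$$\widehat u(k):=-\ip{\Lambda a}{v_k}=-\ip{V^{*k}\Lambda a}{a},\qquad k\ge0,$$
decay exponentially and vanish for $k=0$. They define a smooth real function $u$ of mean zero.
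By \eqref{model}, $\ip{\Lambda v_j}{v_k}=j\delta_{jk}-\widehat u(k-j)$. Thus the self-adjoint
operators $\Lambda$ and $L_u$ agree on the span of the $v_k$, a core for $L_u$, and so they are
equal. The $e_n$ are normalized as in Lemma \ref{basis}, whence $\Phi(u)=\zeta$.
\end{proof}

\noindent
{\bf Sobolev estimates.}
Let $W_uf:=(\ip f{f_n})_{n\ge0}$. By \eqref{shift}, $W_u\Pi u=-(\lambda_na_n)_{n\ge0}$.

\begin{lemma}\label{scale}
Let $\tau>-1/2$ and $-1/2\le\theta<\tau+1$. Then $W_u:H^\theta_+\to h^\theta$ is an isomorphism,
with bounds for $W_u^{\pm1}$ which are uniform on bounded subsets of $H^\tau_{r,0}$.
\end{lemma}

\begin{proof}
Fix one $\kappa$ such that \eqref{form} holds on the bounded set. By min--max,
$\lambda_n+\kappa$ is comparable to $n+1$. For $|\theta|\le1/2$ the claim follows from
\eqref{form} by interpolation and duality.

For $\theta>1/2$ put $\e:=\min(1,\tau+1-\theta)$. Recall that multiplication maps
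$H^\tau\times H^p$ to $H^q$ if $\tau+p>0$, $q\le\min(\tau,p)$ and $q<\tau+p-1/2$. So $T_u$ maps
$H^p_+$ to $H^{p-1+\e}_+$ for $1/2\le p\le\theta$. If $g\in H^{\theta-1}_+$, then
$f:=(L+\kappa)^{-1}g$ lies in $H^{1/2}_+$, and the identity $f=(D+\kappa)^{-1}(g+T_uf)$ gains
$\e$ derivatives at a time until $f\in H^\theta_+$. Thus
$L+\kappa:H^\theta_+\to H^{\theta-1}_+$ is an isomorphism, with uniform bounds. Since $W_u$
diagonalizes it, the claim for $\theta$ follows from the claim for $\theta-1$.
\end{proof}

\begin{lemma}\label{proper}
Let $s>-1/2$. A set $K\subset H^s_{r,0}$ is bounded if and only if $\Phi(K)$ is a bounded subset
of $h^{s+1/2}$. The same holds for relative compactness.
\end{lemma}

\begin{proof}
If either set is bounded, then $\sum\gamma_k=-\lambda_0\le M$ on $K$ for some $M\ge1$; for
bounded $K$ this follows from \eqref{form}. By \eqref{size}, $|\lambda_na_n|$ is uniformly
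comparable to $\sqrt n\,|\zeta_n|$ for $n\ge2M$, and both are bounded for smaller $n$. So
$\Phi(K)$ is bounded, or relatively compact, in $h^{s+1/2}$ exactly when
$K':=\{W_u\Pi u\,|\,u\in K\}$ is so in $h^s$. If $K$ is bounded, then so is $K'$ by
Lemma \ref{scale}.

Conversely, let $K'$ be bounded, and fix $-1/2<\sigma<s':=\min(s,0)$. Suppose that
$N_\kappa(u)=\delta$ for some $u\in K$ and $\kappa\ge2M$. Then \eqref{form} and interpolation
give $(D+\kappa)^{2\sigma}\le2(L+\kappa)^{2\sigma}$. As $\lambda_n+\kappa\ge(n+\kappa)/2$,
$$
\delta^2\le2\sum_{n\ge0}(\lambda_n+\kappa)^{2\sigma}|\lambda_na_n|^2
\le C\kappa^{2(\sigma-s')},
$$
with $C$ independent of $u\in K$ and of $\kappa$. This is impossible for $\kappa\ge\kappa_0$, if
$\kappa_0$ is large enough in terms of $K'$. Since $N_\kappa(u)$ is continuous in $\kappa$ and
tends to $0$, we conclude that $N_{\kappa_0}(u)<\delta$ on $K$. So $K$ is bounded in $H^\sigma$.
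By Lemma \ref{scale}, a bound on $K$ in $H^\tau$ gives one in $H^{\min(s,\tau+1/2)}$, and
finitely many steps lead to $H^s$.

Finally, a subset of $H^s_+$ is relatively compact if and only if, for every $\e>0$, it lies
within distance $\e$ of a bounded subset of $H^{s+1/2}_+$. The same criterion holds in $h^s$.
For bounded $K$, Lemma \ref{scale} with $\theta=s$ and $\theta=s+1/2$ transfers this property
between $\Pi K$ and $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NFT}]
(NF1) Given $\zeta\in h^{s+1/2}$, its truncations have smooth preimages by Lemma \ref{onto}.
These form a relatively compact subset of $H^s_{r,0}$ by Lemma \ref{proper}. Any limit point $u$
satisfies $\Phi(u)=\zeta$, because each $\zeta_n$ is continuous. Thus
$\Phi:H^s_{r,0}\to h^{s+1/2}$ is a bijection with continuous coordinates. By Lemma \ref{proper}
it preserves boundedness and relative compactness in both directions, and so it is a
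homeomorphism.

(NF2) Along a smooth solution one has the Lax equation $\partial_tL=[B,L]$ (see \cite{Nak} and
\cite[Section 2 and Appendix A]{GK}), with the skew-adjoint operator
$$B:=iD^2+2iT_{D\Pi u}-2iDT_u .$$
Clearly $B1=0$, so the range of $B$ is orthogonal to $1$. From $S^*D=(D+1)S^*$ and
$S^*T_vS=T_v$ we get $S^*BS=B+i(2L+1)$. Hence
$$BS-SB=iS(2L+1).$$
The eigenvalues are simple, so $\lambda_n$ and $f_n$ are smooth in $t$. Differentiating
$Lf_n=\lambda_nf_n$ shows that $\lambda_n$ is constant and that
$\partial_tf_n=Bf_n-i\theta_nf_n$ with real $\theta_n$. It follows that
$\partial_ta_n=i\theta_na_n$ and
$$
\partial_t\ip{Sf_{n-1}}{f_n}=i(\theta_n-\theta_{n-1}-2\lambda_{n-1}-1)\ip{Sf_{n-1}}{f_n}.
$$
Since $a_0$ and $\ip{Sf_{n-1}}{f_n}$ stay positive, $\theta_0=0$ and, by \eqref{G},
$$\theta_n-\theta_{n-1}=2\lambda_{n-1}+1=2n-1-2\sum_{k\ge n}\gamma_k .$$
Summation gives $\theta_n=\omega_n(\gamma)$, which is (NF2) for smooth data. The map
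$(t,\zeta)\mapsto(e^{it\omega_n}\zeta_n)_{n\ge1}$, with $\omega_n$ evaluated at
$(|\zeta_k|^2)_{k\ge1}$, is continuous on $\R\times h^{s+1/2}$: its coordinates are continuous,
and it preserves each $|\zeta_n|$. Conjugating it by $\Phi$ gives the continuous extension of
the smooth flow.

(NF3) Let $f:=\sum_{j=1}^Ne^{ijx}/j$, so that $\|f\|^2\le2$ and $\ip{Df}f\le1+\log N$. For
$1\le m\le N/2$, the $m$th Fourier coefficient of $|f|^2$ is at least $(\log m)/2m$. Let $u_N$
be the positive multiple of $|D|(|f|^2)$ with $H^{-1/2}$ norm $(\log N)^{-1/4}$. Then
$\ip{u_N}{|f|^2}\ge C^{-1}(\log N)^{5/4}$ for large $N$. Hence $u_N\to0$ in $H^{-1/2}$, whereas
$\sum_n|\zeta_n(u_N)|^2=-\lambda_0(u_N)\to\infty$.
\end{proof}

\end{document}
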